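\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Time-periodic solutions of the Boltzmann equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct time-periodic solutions of the hard-sphere Boltzmann equation in $\R^2$ for every small, regular, compactly supported periodic source that satisfies Ukai's zero-average condition. No spatial symmetry is assumed, and the gas is at rest at infinity. Earlier whole-space results need at least three dimensions, and their iteration schemes fail in the plane. We argue by compactness instead. The main step is a pointwise bound that holds on tori of arbitrary size. It rests on a Hardy-type inequality for the Green function of a drift-diffusion operator, which controls the viscous heating. We also show that every small periodic solution with finite Dirichlet integral tends to a Maxwellian at infinity.
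\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
This paper is concerned with plane flows of a rarefied gas driven by a source:
\begin{equation}\label{B}
\partial_tF+v\cdot\nabla_xF=\mathcal Q(F,F)+\mathcal S,\qquad (t,x,v)\in\R\times\R^2\times\R^n .
\end{equation}
Here $v\cdot\nabla_x=v_1\partial_1+v_2\partial_2$, and $n=2$ (hard discs) or $n=3$ (hard spheres). When $n=3$, all functions are even in $v_3$, so that the mean motion lies in the plane. We use the symmetric form of the collision operator,
\[
\mathcal Q(F,G)=\frac12\int_{\R^n\times\mathbb S^{n-1}}|(v-v_*)\cdot\omega|\,\big(F'G'_*+G'F'_*-FG_*-GF_*\big)\dd\omega\dd v_*,
\]
where $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$. Given a source $\mathcal S$ of period $T$ in time, one asks for a solution with the same period.

Ukai \cite{U} and Ukai--Yang \cite{UY} solved this problem for small sources in space dimension at least five. They also solved it in dimensions three and four when the macroscopic part of the source has zero spatial average. Duan--Lei--Ni \cite{DLN} removed that condition in dimension three, using a Besov framework due to Deguchi \cite{De}. Periodic external forces were treated by Duan--Ukai--Yang--Zhao \cite{DUYZ} in dimension at least five, and by Duan--Ni \cite{DN} and Duan--Ni--Yang \cite{DNY} in dimension three.

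These methods do not reach the plane. Even for a source of zero average, the linear response decays only like $|x|^{-1}$. The inertial term is then of size $|x|^{-3}$, and in general it produces a correction of size $|x|^{-1}\log|x|$; see \cite{Gu}. For the incompressible Navier--Stokes equations in $\R^2$, Fujii \cite{Fu} showed that small periodic forces need not have small periodic solutions in critical Besov spaces. For compressible viscous fluids, the plane results of Tsuda \cite{Ts} and Galdi--Novotn\'y--Padula \cite{GNP} avoid the difficulty by assuming, respectively, an antisymmetric force and a nonzero velocity at infinity.

The closest non-perturbative result concerns stationary incompressible flow. Guillod--Korobkov--Ren \cite{GKR} obtained solutions vanishing at infinity for compactly supported forces of zero mean, building on \cite{Le,GW,Am,KPR}. Their proof uses maximum principles for the vorticity and the Bernoulli function, which are not available for \eqref{B}. A gas also has a temperature. It is raised by viscous heating, and two-dimensional conduction alone cannot keep it bounded in the presence of an arbitrary integrable heat source.

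We prove existence for \eqref{B} under the zero-average condition, with no symmetry and with the gas at rest at infinity. To our knowledge this was open even for stationary sources.

\subsection{The perturbation}
For $W=(p,u,\theta)$, with $p,\theta>0$ and $u\in\R^2\subset\R^n$, let
\[
\rho=p/\theta,\qquad M_W=\rho\,(2\pi\theta)^{-n/2}e^{-|v-u|^2/(2\theta)},\qquad W_*=(1,0,1),\qquad \mu=M_{W_*}.
\]
In terms of $F=\mu+\sqrt\mu f$ and $S=\mu^{-1/2}\mathcal S$, the equation becomes
\begin{equation}\label{f}
\partial_tf+v\cdot\nabla_xf+\LL f=\Gamma(f,f)+S,
\end{equation}
where $\Gamma(f,h)=\mu^{-1/2}\mathcal Q(\sqrt\mu f,\sqrt\mu h)$ and $\LL=-2\Gamma(\sqrt\mu,\cdot)$. The kernel of the symmetric operator $\LL$ is spanned by the components of $\Xi\sqrt\mu$, where $\Xi=(1,v_1,v_2,|v|^2/2)$. Let $\PP$ be the orthogonal projection onto this kernel and $\PP^\perp=I-\PP$. Put $\nu=1+|v|$, and let $|\cdot|_\nu$ and $|\cdot|_{1/\nu}$ be the norms of $L^2_\nu=L^2(\nu\dd v)$ and $L^2_{1/\nu}=L^2(\nu^{-1}\dd v)$. We use the standard facts
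\begin{equation}\label{coll}
\langle\LL h,h\rangle\ge c|\PP^\perp h|_\nu^2,\qquad |\Gamma(f,h)|_{1/\nu}\le C|f|_\nu|h|_\nu,\qquad \PP\Gamma=0,\qquad |v_ih|_{1/\nu}\le|h|_\nu .
\end{equation}
For the first, see \cite{Mo}. The second follows from the Cauchy--Schwarz inequality and the change of variables $(v,v_*)\mapsto(v',v_*')$.

\subsection{Main results}
Fix $T>0$, $R_0>0$ and an integer $N\ge4$. The spatial domain $\Omega$ is either $\R^2$ or the torus $\T^2_L$ of side $L\ge L_0:=2^8+8R_0$. Let $\|\cdot\|_k$ and $\|\cdot\|_k'$ be the norms of $H^k((\R/T\mathbb Z)\times\Omega)$ with values in $L^2_\nu$ and $L^2_{1/\nu}$, respectively. Set
\[
D=(\partial_t,\nabla_x),\qquad \|f\|_\XX=\sup_{t,x}|f(t,x)|_\nu+\|Df\|_{N-1}.
\]
By a solution we mean a $T$-periodic $f$ that satisfies \eqref{f} and has $\|f\|_\XX<\infty$. Throughout the paper, the source is $T$-periodic and
\begin{equation}\label{S}
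S=0\ \text{ for }|x|\ge R_0,\qquad \epsilon:=\|S\|_N'<\infty,\qquad \int_0^T\!\!\int_{\R^2}\PP S\dd x\dd t=0 .
\end{equation}
Thus it adds no net mass, momentum or energy over one period.

\begin{theorem}\label{T1}
There are $\epsilon_0,C>0$, depending only on $n,N,T,R_0$, with the following property. If $\epsilon\le\epsilon_0$, then \eqref{f} has a $T$-periodic solution on $\R^2$ with
\begin{equation}\label{bounds}
\|Df\|_{N-1}\le C\epsilon,\qquad \sup_{t,x}|f(t,x)|_\nu\le C\epsilon^{1/2}.
\end{equation}
Moreover, there is a state at rest $W_\infty=(p_\infty,0,\theta_\infty)$, with $|p_\infty-1|+|\theta_\infty-1|\le C\epsilon$, such that
\begin{equation}\label{limit}
\lim_{|x|\to\infty}\ \sup_t\big|\mu^{-1/2}\big(F(t,x)-M_{W_\infty}\big)\big|_\nu=0 .
\end{equation}
If $S$ does not depend on $t$, the solution can be chosen stationary.
\end{theorem}

The solution is a limit of solutions on expanding tori. On a fixed torus a contraction argument applies, but its smallness condition depends on $L$. The next theorem removes this dependence.

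\begin{theorem}\label{T2}
With the same $\epsilon_0$ and $C$, if $\epsilon\le\epsilon_0$ and $L\ge L_0$, then \eqref{f} has a $T$-periodic solution on $\T^2_L$ that satisfies \eqref{bounds} and $\int_0^T\!\int_{\T^2_L}\PP f\dd x\dd t=0$.
\end{theorem}

The last theorem is a kinetic counterpart, for small solutions, of the convergence theorems of \cite{GW,Am,KPR}.

\begin{theorem}\label{T3}
There is $\delta>0$, depending only on $n,N,T,R_0$, such that if $\epsilon\le\delta$, then every solution on $\R^2$ with $\|f\|_\XX\le\delta$ satisfies \eqref{limit} for some constant state $W_\infty=(p_\infty,u_\infty,\theta_\infty)$.
\end{theorem}

\begin{remark}
Theorem \ref{T1} prescribes the velocity at infinity exactly. It prescribes the pressure and temperature there only up to $O(\epsilon)$: we do not prove that $M_{W_\infty}=\mu$. Nor do we prove uniqueness or stability. The source may change sign, and no assertion is made about the sign of $F$.
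\end{remark}

\subsection{Strategy of the proof}
We follow Leray's method of invading domains \cite{Le}. As long as $f$ is small in $L^\infty$, the entropy identity bounds its Dirichlet integral. In two dimensions this does not return a bound in $L^\infty$, because the oscillations on dyadic annuli are only square summable. Three arguments close the estimate and identify the limit.

\smallskip
\noindent$\bullet$ \textit{Transport across dyadic annuli.}
If the mean velocity on an annulus is large compared with its oscillation, then a mollified streamline crosses the annulus. The entropy and the stagnation temperature change along it by a quadratic, hence summable, amount. Together with a pressure estimate, this bounds the speed. The argument plays the role of the basic velocity estimate of \cite{GKR,KR}, but it needs no maximum principle.

\smallskip
\noindent$\bullet$ \textit{A Hardy-type inequality for the Green function.}
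The stagnation temperature solves a drift-diffusion equation whose drift is the mass flux $b$. The work of the viscous stress appears as the divergence of a term of size $|b|\,|\nabla u|$. If $G$ is the regularized Green function of this equation, then $\|\nabla G\|_{L^2}$ may grow with the size of the domain. We prove that nevertheless
\[
\int|b|^2|\nabla G|^2\dd x\le C .
\]
The reason is that $G$ varies little across the annuli that the flow crosses. On the other annuli, $|b|$ is controlled by $\nabla b$.

\smallskip
\noindent$\bullet$ \textit{The entropy equality and the velocity at infinity.}
If the limit solution had a nonzero velocity at infinity, it would satisfy the entropy equality. No dissipation could then be lost in the limit of large tori, and the speed estimate would force that velocity to vanish. This dichotomy follows the scheme of \cite{GKR}.

\subsection{Notation}
\begin{itemize}
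\item The constants $c,C$ depend only on $n,N,T,R_0$ unless stated otherwise. They never depend on $L$. The symbol $O(h)$ denotes a function bounded pointwise by $Ch$.
\item $\langle\cdot,\cdot\rangle$ is the $L^2_v$ pairing and $\|\cdot\|$ is the $L^2_x$ norm. For functions of $(x,v)$, spatial norms are taken with values in $L^2_\nu$, or in $L^2_{1/\nu}$ for source terms. We write $\nabla=\nabla_x$ and sum over repeated spatial indices.
\item $\bar f$ is the time average of $f$, and $\tilde f=f-\bar f$.
\item $\phi\ge0$ is a fixed smooth radial function of integral one, supported in the unit disc. We write $w^\ell=w*(\ell^{-2}\phi(\cdot/\ell))$.
\item $\chi_R$ is a standard cutoff, equal to one on $\{|x|\le R\}$ and supported in $\{|x|\le2R\}$.
\end{itemize}

\subsection{Outline of the paper}
Section \ref{s2} treats the linear problem and derives the fluid equations. Section \ref{s3} bounds the Dirichlet integral. Section \ref{s4} estimates the pressure and the speed, and Section \ref{s5} the temperature. Theorem \ref{T3} and the entropy equality are proved in Section \ref{s6}, and Theorems \ref{T1} and \ref{T2} in Section \ref{s7}.

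\section{Preliminaries}\label{s2}

\subsection{Products and the linear problem}
By \eqref{coll} and Leibniz's rule,
\begin{equation}\label{prod}
\|\Gamma(f,h)\|_k'\le C\|f\|_\XX\|h\|_k,\qquad 0\le k\le N .
\end{equation}
Indeed, if $j\ge1$ derivatives fall on $f$, the two factors lie in $H^{N-j}$ and $H^j$. Their product is in $L^2$ because $N>3/2$.

\begin{lemma}\label{lin}
Let $(\omega,\xi)\in\R\times\R^2$ and $\lambda=|(\omega,\xi)|$. If $h\in L^2_\nu$ and $(i\omega+iv\cdot\xi+\LL)h=r$, then
\begin{equation}\label{linest}
|\PP^\perp h|_\nu^2+\frac{\lambda^2}{1+\lambda^2}|\PP h|_\nu^2\le C\big(|r|_{1/\nu}^2+|\langle\PP r,h\rangle|\big).
\end{equation}
The operator $i\omega+iv\cdot\xi+\LL:L^2_\nu\to L^2_{1/\nu}$ is invertible if $\lambda\ne0$. If $\lambda=0$, it is invertible between the subspaces on which $\PP$ vanishes.
\end{lemma}

\begin{proof}
Pairing with $h$ and taking real parts bounds $|\PP^\perp h|_\nu^2$. Since $\PP$ has finite rank, homogeneity and compactness give $|(\omega+v\cdot\xi)\PP h|_{L^2_v}\ge c\lambda|\PP h|_\nu$. Pairing the equation with $(\omega+v\cdot\xi)\PP h$ therefore gives
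\[
\lambda|\PP h|_\nu\le C\big((1+\lambda)|\PP^\perp h|_\nu+|r|_{1/\nu}\big),
\]
and \eqref{linest} follows. Adding $\PP$ to the operator makes it coercive, so it is Fredholm of index zero. Its kernel is determined by \eqref{linest}.
\end{proof}

\subsection{The fluid equations of the time average}
From here to the end of Section \ref{s6}, $f$ is a solution on $\Omega$ with
\begin{equation}\label{apriori}
\|f\|_\XX\le\delta,\qquad\epsilon\le\delta,
\end{equation}
where $\delta$ is a small constant depending only on $n,N,T,R_0$. Put $\beta=\|Df\|_{N-1}+\epsilon$.

Let $\MM(W)=\mu^{-1/2}(M_W-\mu)$. Near $W_*$ this is a smooth map into $L^2_\nu$, and $W\mapsto\PP\MM(W)$ is a local diffeomorphism. As in \cite{LYY}, we may thus write
\[
\bar f=\MM(W(x))+g,\qquad \PP g=0,\qquad |W-W_*|+|g|_\nu\le C\delta .
\]
Let $q=\overline{\Gamma(\tilde f,\tilde f)}$ and $\LL_W=\LL-2\Gamma(\MM(W),\cdot)$. Since $\LL\MM(W)=\Gamma(\MM(W),\MM(W))$, the time average of \eqref{f} reads
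\[
\LL_Wg=-v\cdot\nabla\MM(W)-v\cdot\nabla g+\Gamma(g,g)+q+\bar S .
\]
Let $\PP_W$ be the projection onto the span of $\Xi M_W/\sqrt\mu$ along $\ker\PP$. By Lemma \ref{lin} and a Neumann series, $\mathcal R_W=\LL_W^{-1}(I-\PP_W)$ is a bounded map from $L^2_{1/\nu}$ to $L^2_\nu\cap\ker\PP$, and it is smooth in $W$. Hence
\begin{equation}\label{CE}
g=g_*+\partial_ig^i+g^0,
\end{equation}
where
\[
g_*=-\mathcal R_W\big(v\cdot\nabla\MM(W)\big),\qquad g^i=-\mathcal R_W(v_ig),\qquad g^0=(\partial_i\mathcal R_W)(v_ig)+\mathcal R_W\big(\Gamma(g,g)+q+\bar S\big).
\]
Pointwise in $x$, we also have
\begin{equation}\label{gpt}
|g_*|_\nu\le C|\nabla W|,\qquad |g-g_*|_\nu\le C\big(|\nabla g|_\nu+\delta|g|_\nu+|q|_{1/\nu}+|\bar S|_{1/\nu}\big).
\end{equation}
Poincar\'e's inequality in $t$ gives $\|\tilde f\|_N\le C\beta$, so $\|q\|_{L^1\cap L^\infty}\le C\beta^2$. The chain rule bounds $\nabla W$ and $\nabla g$ in $H^{N-1}$, and then \eqref{gpt} bounds $g$ in $L^2$. Altogether,
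\begin{equation}\label{reg}
\|\tilde f\|_N+\|\nabla W\|_{H^{N-1}}+\|g\|_{H^N}\le C\beta .
\end{equation}

By \eqref{S}, $\langle\Xi\sqrt\mu,\bar S\rangle$ has compact support and mean zero. Integrating in $x_1$ and then in $x_2$, we can write it as $\partial_ie^i$, where $e$ is supported in $\{|x|\le2R_0\}$ and $\|e\|_{H^N}\le C\epsilon$. The conservation laws take the form
\begin{equation}\label{cons}
\partial_i\big(\mathcal A^i(W)+E^i\big)=0,\qquad \mathcal A^i(W)=\int v_i\,\Xi\,M_W\dd v,\qquad E^i=\langle v_i\Xi\sqrt\mu,g\rangle-e^i .
\end{equation}
Let $b$ be the mass component of the flux $\mathcal A+E$. Then $\dv b=0$, and $b-\rho u$ is the mass component of $-e$, which is also that of $E$. We have $W,b\in C^{2,1/2}$ and $|b|\le1$. Define
\[
d=|\nabla W|+|E|+|\nabla b| .
\]
By \eqref{reg}, $\|d\|_{L^2\cap L^\infty}\le C\beta\le1$. If $\Omega=\R^2$, then $d\to0$ at infinity.

We write $\mathcal E$ for any expression $\dv O(d)+O(d^2)$. This class is stable under multiplication by smooth functions of $W$. Put
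\[
\gamma=\frac{n+2}n,\qquad \Theta=\theta+\frac{|u|^2}{n+2},\qquad s=\frac{n+2}2\log\theta-\log p .
\]
Thus $\Theta$ is the stagnation temperature and $s$ is the entropy. Since $\mathcal A$ is the flux of the Euler equations, \eqref{cons} gives
\begin{gather}
u\cdot\nabla p+\gamma p\dv u=\mathcal E,\qquad \rho u\cdot\nabla u+\nabla p=\mathcal E,\label{euler}\\
b\cdot\nabla\Theta=\mathcal E,\qquad b\cdot\nabla s=\mathcal E.\label{transp}
\end{gather}
For $\Theta$ we need a more precise equation. For a vector field given in the form $Y=|b|Y'+Y''+\partial_iY^i$, set
\[
\|Y\|_*=\|Y'\|+\|Y''\|_{L^{4/3}}+\|Y''\|+\textstyle\sum_i\|Y^i\|_{H^1}.
\]

\begin{lemma}\label{heat}
There are a smooth function $a=a(p,\theta)\ge c$ and a field $Y$ with $\|Y\|_*\le C\beta$ such that
\begin{equation}\label{Theta}
\dv\big(b\,\Theta-a\nabla\Theta+Y\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The energy component of $\mathcal A$ is $\frac{n+2}2\rho u\Theta$. We insert \eqref{CE} into the energy component of $E$.

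At a point where $u=0$, the function $v\cdot\nabla\MM(W)$ is $M_W/\sqrt\mu$ times the sum of three terms: one linear in $v$, one quadratic in $v$, and $\frac12\theta^{-2}|v|^2v\cdot\nabla\theta$. The first contribution is annihilated by $I-\PP_W$. Moreover, $\mathcal R_W$ commutes with the orthogonal maps of the $(v_1,v_2)$-plane. So the second carries no energy flux, by parity, and the third carries the flux $-\frac{n+2}2a(p,\theta)\nabla\theta$ for some scalar $a$. At $W_*$, the number $a$ is a positive multiple of $\langle\LL^{-1}h,h\rangle$ with $h=\PP^\perp(|v|^2v_1\sqrt\mu)\neq0$. Hence $a\ge c$ near $W_*$.

At a general point, the energy flux of $g_*$ is therefore $-\frac{n+2}2a\nabla\Theta+O(|u||\nabla W|)$. Also $|u|\le C(|b|+|e|)$. We thus obtain \eqref{Theta} with
\[
Y'=O(|\nabla W|),\qquad Y''=O(|g^0|_\nu+|e|),
\]
and with $Y^i$ a fixed moment of $g^i$. The bound on $\|Y\|_*$ follows from \eqref{reg}.
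\end{proof}

\subsection{Dyadic means}\label{dy}
Fix a centre $x_0$ and an integer $J\ge4$. On the torus we require $2^{J+4}\le L$, and we identify discs with their lifts to $\R^2$. Let $B_j$ be the disc of radius $2^j$ about $x_0$, and let $A_0=B_0$ and $A_j=B_j\setminus B_{j-1}$. For $0\le j\le J$, let $(w)_j$ be the mean of $w$ on $B_j$, and put
\[
[h]_j=\sum_{k=0}^{J+3}2^{-|k-j|}\|h\|_{L^2(A_k)} .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{env}
[h]_j^2\le C\sum_{k=0}^{J+3}2^{-|k-j|}\|h\|^2_{L^2(A_k)},\qquad \|h\|_{L^1(B_{j+3})}\le C2^j[h]_j .
\end{equation}
By the Sobolev--Poincar\'e inequality for $W^{1,1}\subset L^2$,
\begin{equation}\label{poinc}
\|w-(w)_j\|_{L^2(B_{j+3})}\le C2^j[\nabla w]_j,\qquad |(w)_{j+1}-(w)_j|\le C[\nabla w]_j .
\end{equation}
In particular, taking means commutes with Lipschitz functions of $w$ up to an error $C[\nabla w]_j$. On $A=\{r<|x-x_0|<4r\}$, the Sobolev inequality on circles gives
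\begin{equation}\label{circle}
\frac1r\int_r^{4r}\sup_{|x-x_0|=r'}w^2\dd r'\le \frac Cr\|w\|_{L^2(A)}\|\nabla w\|_{L^2(A)}+\frac C{r^2}\|w\|^2_{L^2(A)} .
\end{equation}
As in \cite{GW}, we use \eqref{circle} and Chebyshev's inequality to select good circles. Finally, we abbreviate
\begin{equation}\label{Dk}
m_j=|(b)_j|,\qquad d_j=[d]_j,\qquad \DD_k^2=\sum_{j=k}^Jd_j^2\le C\sum_{j=0}^{J+3}2^{-(k-j)_+}\|d\|^2_{L^2(A_j)} .
\end{equation}
All constants below are independent of $x_0$ and $J$.

\section{Estimates for the Dirichlet integral}\label{s3}

Define $V=V(W)$ by $\log M_W=V\cdot\Xi$, so that its last three components are $(u/\theta,-1/\theta)$. Set
\[
\sigma=-\partial_iV\cdot E^i=O(d^2).
\]
For a constant state $W_0=(p_0,u_0,\theta_0)$ near $W_*$, let $V_0=V(W_0)$ and $\mathcal H=M_W\log(M_W/M_{W_0})-M_W+M_{W_0}$. Computing Gaussian moments, we find
\begin{equation}\label{Jflux}
\mathcal J^i:=\int v_i\mathcal H\dd v=u_i\int\mathcal H\dd v+\frac{p-p_0}{\theta_0}(u-u_0)_i,\qquad \int\mathcal H\dd v=O(|W-W_0|^2).
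\end{equation}
Since $\partial_i\mathcal J^i=(V-V_0)\cdot\partial_i\mathcal A^i(W)$, equation \eqref{cons} yields the entropy identity
\begin{equation}\label{entropy}
\partial_i\big(\mathcal J^i+(V-V_0)\cdot E^i\big)=-\sigma .
\end{equation}
In particular, $\int\sigma\dd x=0$ on the torus.

\begin{proposition}\label{dir}
Let $\Omega=\T^2_L$. Suppose either that $\zeta\equiv1$ and $\eta=\epsilon$, or that $\zeta:\Omega\to[0,1]$ is smooth, vanishes for $|x|\le2R_0$, and $\eta=\|\nabla\zeta\|_{H^N}$. Then
\begin{equation}\label{direst}
c\big(\|\zeta Df\|_{N-1}^2+\|\zeta d\|^2\big)\le\int\zeta^2\sigma\dd x+C\delta^{-3}\eta^2 .
\end{equation}
In particular, once $\delta$ is fixed, $\beta\le C\epsilon$.
\end{proposition}

\begin{proof}
Put $X=\|\zeta Df\|_{N-1}$ and $\Lambda=\delta X+\eta/\delta$. Each component $h=\zeta\partial f$ of $\zeta Df$ satisfies
\[
(\partial_t+v\cdot\nabla+\LL)h=2\Gamma(f,h)+r,\qquad r=\zeta\partial S+(v\cdot\nabla\zeta)\partial f,\qquad\|r\|'_{N-1}\le C\eta .
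\]
Apply \eqref{linest} to the Fourier coefficients in $(t,x)$. By \eqref{prod} and $\PP\Gamma=0$,
\begin{equation}\label{high}
\|\PP^\perp h\|_{N-1}+\|Dh\|_{N-2}\le C\big(\delta X+\eta+\sqrt{\eta X}\big)\le C\Lambda .
\end{equation}
Poincar\'e's inequality in $t$ bounds $\tilde h$ by $\partial_th$, and $\overline{Df}=(0,\nabla\bar f)$. Therefore
\begin{equation}\label{XW}
X\le C\|\zeta\nabla W\|+C\Lambda .
\end{equation}

Next, $\nabla g=\PP^\perp\nabla\bar f-\PP^\perp\MM'(W)\nabla W$, and $\PP^\perp\MM'(W_*)=0$. So $\|\zeta\nabla g\|\le C\Lambda$ by \eqref{high}. Also $\|\zeta q\|\le C\delta\|\zeta\tilde f\|_0\le C\delta X$. Hence \eqref{gpt} gives
\begin{equation}\label{gloc}
\|\zeta g\|+\|\zeta d\|\le C(X+\Lambda),\qquad\|\zeta(g-g_*)\|\le C\Lambda .
\end{equation}
The momentum component of \eqref{cons} gives $|\nabla p|\le C(\delta|\nabla W|+|\nabla g|_\nu+|\bar S|_{1/\nu})$, so $\|\zeta\nabla p\|\le C\Lambda$.

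It remains to estimate $\nabla u$ and $\nabla\theta$. Let $\mathsf a=\sqrt\mu\,v_i\,\Xi\cdot\partial_iV$. Then
\[
\sigma=-\langle\mathsf a,g\rangle+\partial_iV\cdot e^i,\qquad g_*=-\LL^{-1}\PP^\perp\mathsf a+O(\delta|\nabla W|).
\]
Test $\mathsf a$ against $(v_1^2-v_2^2)\sqrt\mu$, $v_1v_2\sqrt\mu$ and $v_i(|v|^2-n-2)\sqrt\mu$, which lie in $\ker\PP$. This shows that
\[
|\PP^\perp\mathsf a|_{L^2_v}^2\ge c\big(|\nabla\theta|^2+(\partial_1u_1-\partial_2u_2)^2+(\partial_1u_2+\partial_2u_1)^2\big)-C\delta|\nabla W|^2 .
\]
The last two squares add up to $|\nabla u|^2-2\det\nabla u$. As $\PP^\perp\mathsf a$ ranges over a finite-dimensional space, we obtain
\[
\sigma\ge c\big(|\nabla\theta|^2+|\nabla u|^2-2\det\nabla u\big)-C|\nabla W|\big(\delta|\nabla W|+|g-g_*|_\nu+|e|\big).
\]
Integration by parts gives $|\int\zeta^2\det\nabla u\dd x|\le C\|\nabla\zeta\|\,\|u\|_{L^\infty}\|\zeta\nabla u\|\le C\eta X$. With \eqref{XW}, \eqref{gloc} and the bound for $\nabla p$, this yields
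\[
cX^2\le\int\zeta^2\sigma\dd x+C(X\Lambda+\Lambda^2)\le\int\zeta^2\sigma\dd x+C\delta X^2+C\delta^{-3}\eta^2 .
\]
For small $\delta$, this and \eqref{gloc} prove \eqref{direst}. The last assertion is the case $\zeta\equiv1$.
\end{proof}

\section{Estimates for the pressure and the speed}\label{s4}

\subsection{The pressure}
The following lemma is a compressible version of an estimate of Gilbarg and Weinberger \cite{GW}. Circles are replaced by ellipses adapted to the local Mach number.

\begin{lemma}\label{press}
If $0\le k\le k'\le J$, then $|(p)_k-(p)_{k'}|\le C\DD_k$.
\end{lemma}

\begin{proof}
Fix $j<J$, let $r=2^j$, and write $(W)_j=(\hat p,\hat u,\hat\theta)$ and $\hat\rho=\hat p/\hat\theta$. Linearizing $\mathcal A$ at $(W)_j$ in \eqref{cons} gives
\[
\hat u\cdot\nabla p+\gamma\hat p\dv u=\dv O(\mathsf N),\qquad \hat\rho\,\hat u\cdot\nabla u+\nabla p=\dv O(\mathsf N),\qquad \mathsf N=|W-(W)_j|^2+d .
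\]
Eliminating $\dv u$, we get
\[
\operatorname{tr}(K_j^2\nabla^2p)=\dv\dv O(\mathsf N),\qquad K_j=\Big(I-\frac{\hat\rho}{\gamma\hat p}\,\hat u\otimes\hat u\Big)^{1/2}.
\]
The matrix $K_j$ is close to $I$, satisfies $K_j\le I$, and depends smoothly on $(W)_j$.

Let $P(r,K)=\int p(x_0+rKy)\phi(y)\dd y$. The radial function $\frac14\phi(\cdot/2)-\phi$ has integral zero. It therefore equals $\Delta\Psi$ for a smooth $\Psi$ supported in $\{|y|\le2\}$. By \eqref{env} and \eqref{poinc},
\[
|P(2r,K_j)-P(r,K_j)|=\Big|\int p(x_0+rK_jy)\Delta\Psi(y)\dd y\Big|\le\frac C{r^2}\int_{B_{j+1}}\mathsf N\dd x\le C(d_j^2+2^{-j}d_j).
\]
The kernels defining $P(2r,K_j)$ and $P(2r,K_{j+1})$ both have integral one, and they differ by at most $Cr^{-2}|K_{j+1}-K_j|\le Cr^{-2}d_j$. By \eqref{poinc}, these two averages differ by at most $Cd_j^2$. Finally, $|P(2^j,K_j)-(p)_j|\le Cd_j$ for every $j\le J$. Summing over $k\le j<k'$ proves the lemma.
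\end{proof}

\subsection{Transport across an annulus}
Define
\[
\kappa_j=\min\Big\{1,\ \frac{d_j}{m_j}+(2^jm_j)^{-1/4}\Big\},
\]
with $\kappa_j=1$ if $m_j=0$. Note that $\kappa_0=1$.

\begin{lemma}\label{wind}
Let $Z$ be Lipschitz on $B_{J+3}$, and suppose that $b\cdot\nabla Z=\dv\mathsf E+\mathsf e$ in $B_{J+1}\setminus\overline{B_0}$. Let $h$ be a function with $|\nabla Z|\le h$, $|\mathsf E|\le h$ and $|\mathsf e|\le hd$. Then, for $0\le j\le J$, there are a circle $\Sigma_j$ about $x_0$, of radius in $(2^j,\frac32 2^j)$, and a point $z_j\in\Sigma_j$, such that
\begin{align}
\sup_{\Sigma_j}|Z-(Z)_j|&\le C[h]_j&&(j\le J),\label{w1}\\
|Z(z_{j+1})-Z(z_j)|&\le C\kappa_j[h]_j&&(j<J).\label{w2}
\end{align}
\end{lemma}

\begin{proof}
Take $x_0=0$. Let $\kappa_*$ be a small absolute constant. Call $j<J$ \emph{fast} if $\kappa_j\le\kappa_*$, and then set $\ell_j=\kappa_j^22^j$. On $\{2^j<|x|<2^{j+2}\}$, the function $Z-Z^{\ell_j}$ has $L^2$ norm at most $C\ell_j[h]_j$, and its gradient has $L^2$ norm at most $C[h]_j$. By \eqref{poinc} and \eqref{circle}, we can choose the circles so that \eqref{w1} holds and
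\begin{equation}\label{w3}
\sup_{\Sigma_j\cup\Sigma_{j+1}}|Z-Z^{\ell_j}|\le C\kappa_j[h]_j\qquad\text{for every fast }j .
\end{equation}
Indeed, each circle is subject to at most three conditions.

Choose $z_0\in\Sigma_0$ arbitrarily, and suppose that $z_j$ has been chosen. If $j$ is not fast, then \eqref{w2} holds for any $z_{j+1}\in\Sigma_{j+1}$, by \eqref{w1} and \eqref{poinc}. So let $j$ be fast, and write $r=2^j$, $m=m_j$, $\kappa=\kappa_j$, $\ell=\ell_j$. Then
\begin{equation}\label{w4}
d_j\le\kappa m,\qquad (rm)^{-1}\le\kappa^4 .
\end{equation}
For $0.9r\le|x|\le3r$, apply Poincar\'e's inequality on the discs about $x$ of radii $\ell,2\ell,4\ell,\dots$, up to about $r/4$, and then use \eqref{poinc}. If $\kappa_*$ is small, this gives
\[
|b^\ell(x)-(b)_j|\le Cd_j\log(r/\ell)\le Cm\kappa\log(1/\kappa)\le m/100 .
\]
Choose the sign so that $\pm(b)_j\cdot z_j\ge0$, and solve $\dot X=\pm b^\ell(X)$ with $X(0)=z_j$. As long as $X$ stays in the above annulus, we have $|X(t)|\ge0.99\,(|z_j|^2+m^2t^2)^{1/2}$. Hence $X$ reaches $\Sigma_{j+1}$ at a first time $t_*\le4r/m$. Set $z_{j+1}=X(t_*)$.

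Let $O_t$ be the disc of radius $\ell$ about $X(t)$. The union of these discs, for $0\le t\le t_*$, has area at most $Cr\ell$ and lies in $A_j\cup A_{j+1}\cup A_{j+2}$. The component of $X$ along $\pm(b)_j$ increases at a rate of at least $0.99m$. So each point belongs to $O_t$ for a total time of at most $3\ell/m$. As in the commutator estimate of DiPerna and Lions \cite{DL}, we write
\[
\pm\frac{\mathrm d}{\mathrm dt}Z^\ell(X)=(\dv\mathsf E)^\ell(X)+\mathsf e^\ell(X)+\ell^{-2}\int\phi\Big(\frac{X-y}\ell\Big)\big(b^\ell(X)-b(y)\big)\cdot\nabla Z(y)\dd y .
\]
The three terms are bounded, respectively, by constant multiples of
\[
\ell^{-3}\|h\|_{L^1(O_t)},\qquad \ell^{-2}\|hd\|_{L^1(O_t)},\qquad \ell^{-1}\|d\|_{L^2(O_t)}\|h\|_{L^2(O_t)} .
\]
Integrating in time and using \eqref{w4}, we obtain
\[
|Z^\ell(z_{j+1})-Z^\ell(z_j)|\le C\Big(\frac{(r\ell)^{1/2}}{m\ell^2}+\frac{d_j}{m\ell}+\frac{d_j}m\Big)[h]_j\le C\kappa[h]_j .
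\]
Together with \eqref{w3}, this proves \eqref{w2}.
\end{proof}

\subsection{The speed}

\begin{lemma}\label{speed}
If $0\le k\le J$, then $|m_k-m_J|\le C\DD_k^{1/2}$.
\end{lemma}

\begin{proof}
Let $\DD=\DD_k$. We may assume that $\DD>0$, and $\DD\le1/2$ because $\delta$ is small. Put $m=\DD^{1/2}$. By \eqref{poinc}, the indices $j\ge k$ with $2^jm<1$ change $m_j$ by at most $C\DD(\log(1/\DD))^{1/2}\le Cm$ in total. So it suffices to treat the remaining indices, which form an interval $[k',J]$.

Let $[j_1,j_2]\subset[k',J]$ be an interval on which $m_j\ge m$. Then
\[
\sum_{j=j_1}^{j_2}\kappa_jd_j\le\frac{\DD^2}m+\DD\sum_{j\ge k'}(2^jm)^{-1/4}\le C\DD .
\]
By \eqref{transp}, Lemma \ref{wind} applies to $\Theta$ and to $s$, with $h=Cd$. Combined with Lemma \ref{press}, it shows that the means of $p$, $\Theta$ and $s$ on $B_{j_1}$ and on $B_{j_2}$ differ by at most $C\DD$.

Now $\rho$ and $\theta$ are smooth functions of $(p,s)$. Hence $|\rho u|^2=(n+2)\rho^2(\Theta-\theta)$ is a smooth function of $(p,\Theta,s)$. Since $b=\rho u+O(d)$, estimates \eqref{env} and \eqref{poinc} give $|m_{j_1}^2-m_{j_2}^2|\le C\DD$. Thus $|m_{j_1}-m_{j_2}|\le Cm$.

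If $m_j\ge m$ on all of $[k',J]$, we are done. Otherwise, each of $k'$ and $J$ either has $m_j<m$, or lies in such an interval that is adjacent to an index with $m_j<m$. In that case both $m_{k'}$ and $m_J$ are at most $Cm$.
\end{proof}

\section{Estimates for the temperature}\label{s5}

By \eqref{poinc} and \eqref{circle}, there is a disc $B$ about $x_0$, with $B_{J+1}\subset B\subset B_{J+2}$, such that
\begin{equation}\label{bdry}
\sup_{\partial B}|\Theta-(\Theta)_J|\le Cd_J .
\end{equation}
Write $\phi_0=\phi(\cdot-x_0)$, and let $G$ solve
\begin{equation}\label{G}
-\dv(a\nabla G)-b\cdot\nabla G=\phi_0\ \text{ in }B,\qquad G=0\ \text{ on }\partial B .
\end{equation}
Then $G\in C^3(B)\cap C^2(\overline B)$ and $G\ge0$. We extend $G$ by zero to $\R^2$.

\subsection{Level sets of the Green function}
Test \eqref{G} with $(\min\{G,t'\}-t)_+$. The drift term vanishes because $\dv b=0$, so
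\begin{equation}\label{level}
\int_{\{t<G<t'\}}a|\nabla G|^2\dd x=\int\phi_0\,(\min\{G,t'\}-t)_+\dd x\le t'-t\qquad(0\le t<t').
\end{equation}
For a circle $\Sigma\subset B$ about $x_0$ of radius greater than one, let $\mathcal I(\Sigma)$ be the integral of $a|\nabla G|^2$ over the exterior of $\Sigma$. By the maximum principle, $G\ge\min_\Sigma G$ inside $\Sigma$ and $G\le\max_\Sigma G$ outside it. As in \cite{LSW}, it follows from \eqref{level} with $t=0$ that
\begin{equation}\label{I}
\min_\Sigma G\le\mathcal I(\Sigma)\le\max_\Sigma G .
\end{equation}

\begin{lemma}\label{trace}
If $w\in C^1_c(O)$, where $O$ is a disc disjoint from $B_0$, then
\[
\int w^2|\nabla G|^2\dd x\le C\|\nabla w\|^2 .
\]
\end{lemma}

\begin{proof}
By Sard's theorem, the coarea formula and \eqref{level}, almost every $t>0$ is a regular value of $G$ and satisfies $\int_{\{G=t\}}|\nabla G|\dd l\le C$. Each component of $\{G=t\}$ is then a closed curve. None is contained in $O$, since otherwise the maximum principle would make $G$ constant inside it. So $w$ vanishes somewhere on each component, and
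\[
\sup_{\{G=t\}}w^2\le\Big(\int_{\{G=t\}}|\nabla w|\dd l\Big)^2\le C\int_{\{G=t\}}\frac{|\nabla w|^2}{|\nabla G|}\dd l .
\]
Hence $\int_{\{G=t\}}w^2|\nabla G|\dd l$ obeys the same bound. Integrate in $t$ and use the coarea formula again.
\end{proof}

\begin{lemma}\label{Greg}
We have $\|\nabla G\|_{L^2(A_j)}\le C$ for all $j\ge0$, and
\[
\|\nabla G\|_{L^4(B_J)}+\|\nabla^2G\|_{L^2(B_J)}\le C .
\]
\end{lemma}

\begin{proof}
For $j\ge2$, cover $A_j$ by a bounded number of discs whose doubles lie in $A_{j-1}\cup A_j\cup A_{j+1}$. Lemma \ref{trace}, applied to cutoffs for these discs, gives the first bound. To treat $B_1$, choose a circle $\Sigma$ of radius in $(2,4)$ on which $|G-\int\phi_0G|\le C\|\nabla G\|_{L^2(B_2)}$. Since $\int a|\nabla G|^2=\int\phi_0G$, the bound \eqref{I} gives
\[
c\|\nabla G\|^2_{L^2(B_1)}\le\int\phi_0G\dd x-\min_\Sigma G\le C\|\nabla G\|_{L^2(B_1)}+C .
\]
This proves the first bound for $j\le1$.

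Now let $j\le J$. Take a cutoff $\chi$ equal to one on $A_j$, supported in $A_j$ and the adjacent annuli, with $|\nabla\chi|\le C2^{-j}$. Put $U=\chi\nabla G$, so that $\|U\|\le C$. We multiply \eqref{G} by $\dv(\chi^2\nabla G)$. The drift term equals
\[
\int(b\cdot\nabla G)\dv(\chi^2\nabla G)\dd x=-\int\chi^2\partial_ib_k\,\partial_iG\,\partial_kG\dd x+\int\chi\,(b\cdot\nabla\chi)|\nabla G|^2\dd x .
\]
The source term is present only for $j\le1$, and is bounded. Moreover, $|\nabla a|\le Cd\le C$, and $\|\nabla U\|^2=\|\dv U\|^2+\|\operatorname{curl}U\|^2\le2\|\chi\Delta G\|^2+C2^{-2j}$. With Ladyzhenskaya's inequality $\|U\|_{L^4}^2\le C\|U\|\,\|\nabla U\|$, we obtain
\[
\|\nabla U\|^2\le C2^{-j}+C\int d\,|U|^2\dd x\le C2^{-j}+Cd_j\|\nabla U\| .
\]
Hence $\|\nabla G\|^4_{L^4(A_j)}+\|\nabla^2G\|^2_{L^2(A_j)}\le C(2^{-j}+d_j^2)$. The sum over $j$ is bounded.
\end{proof}

\subsection{The Hardy-type inequality}

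\begin{proposition}\label{hardy}
We have $\int_B|b|^2|\nabla G|^2\dd x\le C$.
\end{proposition}

\begin{proof}
Let $h_j=[\nabla G]_j$, which is bounded by Lemma \ref{Greg}, and let $\mathsf X^2=\sum_{j=0}^Jm_j^2h_j^2$. For $2\le j\le J$, apply Lemma \ref{trace} to $b-(b)_j$ multiplied by the cutoffs for the discs covering $A_j$. By \eqref{poinc},
\[
\int_{A_j}|b-(b)_j|^2|\nabla G|^2\dd x\le Cd_j^2 .
\]
The four remaining annuli that meet $B$ contribute at most $C$. So it suffices to prove that $\mathsf X\le C$.

Apply Lemma \ref{wind} to $Z=G$, with $\mathsf E=-a\nabla G$, $\mathsf e=0$ and $h=C|\nabla G|$. Let $\mathcal I_j=\mathcal I(\Sigma_j)$. By \eqref{I}, \eqref{w1} and \eqref{w2},
\begin{equation}\label{Ij}
\mathcal I_j=G(z_j)+\varrho_j,\qquad|\varrho_j|\le Ch_j,\qquad|G(z_{j+1})-G(z_j)|\le C\kappa_jh_j .
\end{equation}
The number $\mathcal I_k-\mathcal I_{k+1}$ is the energy of $G$ between $\Sigma_k$ and $\Sigma_{k+1}$, and it lies in $[0,C]$. By \eqref{env} and Lemma \ref{Greg},
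\[
h_j^2\le C\sum_{k=0}^{J-1}2^{-|k-j|}(\mathcal I_k-\mathcal I_{k+1})+C(2^{-j}+2^{j-J}).
\]
By \eqref{poinc}, $m_j^2\le2m_k^2+C|j-k|\sum d_l^2$, where $l$ runs between $j$ and $k$. Since $m_j\le1$ and $\sum d_l^2\le C$, it follows that
\[
\mathsf X^2\le C+C\sum_{j=0}^{J-1}m_j^2(\mathcal I_j-\mathcal I_{j+1}).
\]
Insert \eqref{Ij} and sum the terms containing $\varrho_j$ by parts. As $|m_j^2-m_{j-1}^2|\le Cd_j(m_j+d_j)$, we get
\[
\mathsf X^2\le C+C\sum_jm_j^2\kappa_jh_j+C\sum_jd_j(m_j+d_j)h_j .
\]
Finally, $m_j\kappa_j\le d_j+2^{-j/4}$, and this sequence is bounded in $\ell^2$. The Cauchy--Schwarz inequality gives $\mathsf X^2\le C+C\mathsf X$.
\end{proof}

\subsection{The stagnation temperature}

\begin{proposition}\label{temp}
Every field of the form $Y=|b|Y'+Y''+\partial_iY^i$ satisfies
\begin{equation}\label{pair}
\Big|\int_B\nabla G\cdot Y\dd x\Big|\le C\|Y\|_* .
\end{equation}
For the field $Y$ of Lemma \ref{heat},
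\begin{equation}\label{rep}
\Big|\int\phi_0\Theta\dd x-(\Theta)_J\Big|\le Cd_J+\Big|\int_B\nabla G\cdot Y\dd x\Big|\le C\beta .
\end{equation}
\end{proposition}

\begin{proof}
The term $|b|Y'$ is estimated by Proposition \ref{hardy}. Split the other two terms with a cutoff equal to one on $B_{J-1}$ and supported in $B_J$. On the outer part, use $\|\nabla G\|_{L^2(B\setminus B_{J-1})}\le C$. On the inner part, pair $Y''\in L^{4/3}$ with $\nabla G\in L^4$, and integrate $\partial_iY^i$ by parts. Lemma \ref{Greg} then gives \eqref{pair}.

Let $\Theta'=\Theta-(\Theta)_J$. Test \eqref{G} with $\Theta'$ and \eqref{Theta} with $G$. Since $\dv b=0$,
\[
\int\phi_0\Theta'\dd x=\int_B\nabla G\cdot Y\dd x+\int_{\partial B}\Theta'\,(-a\,\partial_{\mathrm n}G)\dd l ,
\]
where $\mathrm n$ is the outer normal. The measure $-a\,\partial_{\mathrm n}G\dd l$ is nonnegative, and it has mass one by \eqref{G}. Now use \eqref{bdry}.
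\end{proof}

\section{The behavior at spatial infinity}\label{s6}

In this section $\Omega=\R^2$.

\begin{lemma}\label{lims}
As $|x|\to\infty$, the functions $p$, $|b|$, $\Theta$, $\theta$ and $|u|$ converge. The limit $m_\infty$ of $|b|$ equals $\lim_{k\to\infty}m_k$, where the centre is $x_0=0$.
\end{lemma}

\begin{proof}
With centre $0$, \eqref{Dk} shows that $\DD_k\to0$ as $k\to\infty$, uniformly in $J$. By Lemmas \ref{press} and \ref{speed}, the sequences $(p)_k$ and $m_k$ converge, say to $p_\infty$ and $m_\infty$.

Next let $|x_0|$ be large, and take $J$ maximal with $2^{J+4}\le|x_0|$. Then $\DD_0\le C\|d\|_{L^2(|x|>|x_0|/2)}\to0$. Since $d\to0$ at infinity, the same lemmas show that $p(x_0)-(p)_J\to0$ and $|b(x_0)|-m_J\to0$. The disc $B_J$ lies in the disc of radius $2^{J+6}$ about $0$. By \eqref{poinc} with centre $0$, the means of $p$ and $b$ on these two discs differ by $o(1)$. Thus $p\to p_\infty$ and $|b|\to m_\infty$.

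For $\Theta$ we use \eqref{rep}, with $J$ arbitrarily large. Split $Y=\chi_RY+(1-\chi_R)Y$, and write
\[
(1-\chi_R)\partial_iY^i=\partial_i\big((1-\chi_R)Y^i\big)+Y^i\partial_i\chi_R .
\]
This shows that $\|(1-\chi_R)Y\|_*\to0$ as $R\to\infty$. Lemma \ref{trace}, applied to a logarithmic cutoff, gives
\[
\|\nabla G\|^2_{L^2(|x|<2R)}\le C/\log(|x_0|/4R)\qquad\text{for }|x_0|>8R\ge8 .
\]
Since $Y\in L^2$, this and \eqref{pair} show that $\int_B\nabla G\cdot Y\dd x\to0$ as $|x_0|\to\infty$, uniformly in $J$. Choose a sequence $J\to\infty$ along which the means $(\Theta)_J$ with centre $0$ converge, to $\Theta_\infty$ say. As $\Theta$ is bounded, the means with any other fixed centre have the same limit, and $d_J\to0$. So \eqref{rep} gives $\Theta(x_0)\to\Theta_\infty$ as $|x_0|\to\infty$.

For large $|x|$ we have $b=\rho u$, and so $\Theta=\theta+|b|^2\theta^2/((n+2)p^2)$. The right side is increasing in $\theta$. Hence $\theta$ converges, and so does $|u|$.
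\end{proof}

If $m_\infty>0$, the flow is more integrable at infinity, as happens for incompressible fluids \cite{Sa}. In the rest of this section, constants may depend on $m_\infty$.

\begin{lemma}\label{integr}
Suppose that $m_\infty>0$. Then $W$ tends to a constant $W_\infty$. In Cartesian coordinates in which $u_\infty$ points along the positive $x_1$-axis,
\[
p-p_\infty,\ u_2\in L^{8/3}(\R^2),\qquad W-W_\infty\in L^6(\R^2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the pressure and the direction of the flow.}
Outside a large disc, $|u|\ge c>0$. By \eqref{circle}, the oscillation of $u$ on suitable large circles tends to zero, so $u$ has winding number zero on them. Hence $\tau=u/|u|=(\cos\vartheta,\sin\vartheta)$ outside a disc, with $\vartheta$ single-valued and $|\nabla\vartheta|\le Cd$. Extend $\vartheta$ to a $C^1$ function on $\R^2$.

Let $\perp$ denote rotation by $\pi/2$. We have
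\[
u\cdot\nabla u=|u|(\tau\cdot\nabla|u|)\,\tau+|u|^2(\tau\cdot\nabla\vartheta)\,\tau^\perp,\qquad \dv u=\tau\cdot\nabla|u|+|u|\,\tau^\perp\cdot\nabla\vartheta .
\]
Eliminating $\tau\cdot\nabla|u|$ from \eqref{euler}, we find that outside a disc
\[
\rho|u|^2\nabla\vartheta=(\nabla p)^\perp-\frac{\rho|u|^2}{\gamma p}(\tau\cdot\nabla p)\,\tau^\perp+\mathcal E .
\]
Let $P_\infty>0$ be the limit of $\rho|u|^2$. Multiply by $P_\infty/(\rho|u|^2)$, and cut off the coefficient of $\nabla p$ on the right with $1-\chi_R$. This gives an equation on the whole plane,
\begin{equation}\label{CR}
P_\infty\nabla\vartheta-(\nabla p)^\perp=K\nabla p+\mathsf f .
\end{equation}
Here $\|K\|_{L^\infty}\le C_0\delta^2+o(1)$ and $\|\nabla K\|_{L^{8/3}}=o(1)$ as $R\to\infty$, with $C_0$ independent of $m_\infty$. The field $\mathsf f$ belongs to the Banach space
\[
\mathcal Y=L^2\cap\{\mathsf f^0+\partial_i\mathsf f^i:\ \mathsf f^0\in L^{8/7},\ \mathsf f^i\in L^2\}.
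\]
The Leray projector $\mathbb P$ is bounded on $\mathcal Y$. Since $K\partial_i\mathsf f^i=\partial_i(K\mathsf f^i)-(\partial_iK)\mathsf f^i$, multiplication by $K$ has norm at most $\|K\|_{L^\infty}+2\|\nabla K\|_{L^{8/3}}$ on $\mathcal Y$. Applying $\mathbb P$ to \eqref{CR} gives
\[
(\nabla p)^\perp=-\mathbb P(K\nabla p+\mathsf f).
\]
For large $R$, this is a fixed-point equation for a contraction, both in $L^2$ and in $\mathcal Y$. Hence $\nabla p\in\mathcal Y$, and $\nabla\vartheta\in\mathcal Y$ by \eqref{CR}.

By the Sobolev inequality, $p$ and $\vartheta$ differ from constants by functions in $L^{8/3}+L^2$. These functions are Lipschitz, so they tend to zero and lie in $L^{8/3}$. Thus $W$ converges, and $p-p_\infty,u_2\in L^{8/3}$.

\emph{Step 2: the transported quantities.}
Write $b=(\partial_2\psi,-\partial_1\psi)$ with $\psi=m_\infty x_2+\psi'$. Then $\nabla\psi'\to0$ and $\psi'=o(|x|)$. For large $R$, the map
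\begin{equation}\label{mises}
y(x)=\big(x_1,\ m_\infty x_2+(1-\chi_R)\psi'\big)
\end{equation}
is a bi-Lipschitz $C^1$ diffeomorphism of $\R^2$. Outside a compact set, $b\cdot\nabla=b_1\partial_{y_1}$ and $\mathrm dy=b_1\,\mathrm dx$.

Let $Z=\Theta$ or $Z=s$. By \eqref{transp}, $\partial_{y_1}Z\in\dv_yL^2+L^1$. Since $\nabla_yZ\in L^2$, we may write
\[
(\partial_{y_1}-\Delta_y)Z=\dv_y\mathsf E+\mathsf e,\qquad \mathsf E\in L^2,\quad\mathsf e\in L^1 .
\]
The fundamental solution of this operator is $\mathcal K(y)=(2\pi)^{-1}e^{y_1/2}K_0(|y|/2)$, where $K_0$ is the modified Bessel function. The asymptotics of $K_0$ give $\mathcal K\in L^6$ and
\[
|\nabla\mathcal K|\le C|y|^{-1}e^{-(|y|-y_1)/4}\in L^{3/2,\infty}.
\]
By the weak Young inequality, $w=\nabla\mathcal K*\mathsf E+\mathcal K*\mathsf e\in L^6$. The Fourier transform of $Z-Z_\infty-w$ is supported at the origin. This function is therefore a polynomial, and it must vanish because $Z\to Z_\infty$. So $\Theta-\Theta_\infty$ and $s-s_\infty$ lie in $L^6$. As $(p,\Theta,s,u_2)$ are local coordinates near $W_\infty$, it follows that $W-W_\infty\in L^6$.
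\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas \ref{lims} and \ref{integr}, $W$ has a limit whether or not $m_\infty$ vanishes. We have $f=\MM(W)+g+\tilde f$, and the last two terms tend to zero uniformly by \eqref{reg}.
\end{proof}

\begin{proposition}[Entropy equality]\label{eq}
If $m_\infty>0$, then $\int_{\R^2}\sigma\dd x=0$.
\end{proposition}

\begin{proof}
Fix the coordinates \eqref{mises}. Let $\chi\in C_c^\infty(\R)$ equal one near $0$, and set
\[
\zeta_R=\chi(y_1/R^2)\,\chi(y_2/R).
\]
The support $Q_R$ of $\nabla\zeta_R$ has area at most $CR^3$, and it leaves every compact set as $R\to\infty$. On $Q_R$ we have $u\cdot\nabla y_2=0$ and $\partial_1y_2=-\rho u_2$. Hence
\[
|u\cdot\nabla\zeta_R|\le CR^{-2},\qquad|\partial_1\zeta_R|\le C(R^{-2}+R^{-1}|u_2|),\qquad|\nabla\zeta_R|\le CR^{-1}.
\]
Test \eqref{entropy} with $\zeta_R$, taking $W_0=W_\infty$, and write $W'=W-W_\infty$. By \eqref{Jflux} and H\"older's inequality,
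\begin{align*}
\Big|\int\zeta_R\,\sigma\dd x\Big|&\le C\int_{Q_R}\Big(\frac{|W'|^2}{R^2}+\frac{|p-p_\infty||u_2|}R+\frac{|W'|\,d}R\Big)\dd x\\
&\le C\|W'\|^2_{L^6(Q_R)}+CR^{-1/4}\|p-p_\infty\|_{L^{8/3}}\|u_2\|_{L^{8/3}}+C\|W'\|_{L^6(Q_R)}\|d\| .
\end{align*}
The right side tends to zero by Lemma \ref{integr}, and $\sigma\in L^1$.
\end{proof}

\section{The existence of the periodic solution}\label{s7}

From now on $\delta$ is fixed. It is small enough for the preceding sections and for the contraction estimate below.

\begin{proposition}\label{ap}
Let $f$ be a solution on $\T_L^2$ that satisfies \eqref{apriori} and $\int_0^T\!\int\PP f\dd x\dd t=0$. Then
\[
\|Df\|_{N-1}+\sup_x\big(|p-1|+|\theta-1|\big)\le C\epsilon,\qquad\|f\|_\XX\le C\epsilon^{1/2}.
\]
\end{proposition}

\begin{proof}
Proposition \ref{dir} gives $\beta\le C\epsilon$. Since $\PP\bar f$ has mean zero, Poincar\'e's inequality gives $\|W-W_*\|\le CL\epsilon$. Take any centre $x_0$, and $J$ maximal with $2^{J+4}\le L$. Then
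\[
|(p)_J-1|+m_J+|(\Theta)_J-1|\le C\epsilon .
\]
The values of $p$, $b$ and $\Theta$ on $B_0$ vary by at most $C\|d\|_{L^\infty}\le C\epsilon$, and $\DD_0\le C\epsilon$. So Lemmas \ref{press} and \ref{speed} and Proposition \ref{temp} give
\[
|p(x_0)-1|+|\Theta(x_0)-1|\le C\epsilon,\qquad|b(x_0)|\le C\epsilon^{1/2}.
\]
Hence $|u|\le C\epsilon^{1/2}$ and $|\theta-1|\le C\epsilon$. The terms $g$ and $\tilde f$ are bounded by \eqref{reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mathbb X$ be the space of $f$ with $\|f\|_N<\infty$ and $\int_0^T\!\int\PP f\dd x\dd t=0$. The set $\mathbb B=\{f\in\mathbb X:\|f\|_\XX\le\delta\}$ is closed, bounded and convex. By Lemma \ref{lin}, the operator $\partial_t+v\cdot\nabla+\LL$ has an inverse $\mathcal T$, with values in $\mathbb X$, on the functions $r$ with $\|r\|_N'<\infty$ and $\int_0^T\!\int\PP r\dd x\dd t=0$. Its norm is finite, though it depends on $L$. We seek a fixed point of
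\[
\Phi(f)=\mathcal T\big(\Gamma(f,f)+S\big).
\]
Let $\Pi$ be $\PP$ composed with the projection onto the Fourier modes $|(\omega,\xi)|\le1$. It has finite rank. By \eqref{linest}, $\|(I-\Pi)\mathcal Tr\|_N\le C\|r\|_N'$ whenever $\PP r=0$, and this $C$ does not depend on $L$. By \eqref{prod}, the map $f\mapsto(I-\Pi)\mathcal T\Gamma(f,f)$ has Lipschitz constant $C\delta\le1/2$ on $\mathbb B$. So $\Phi$ is the sum of a contraction and a compact map.

Let $\mathsf r(f)=f\min\{1,\delta/\|f\|_\XX\}$ be the radial retraction onto $\mathbb B$. It maps any set $A$ into the convex hull of $A\cup\{0\}$, so it does not increase the Kuratowski measure of noncompactness. Thus the continuous map $\mathsf r\circ\Phi:\mathbb B\to\mathbb B$ reduces this measure by a factor of at least two. Darbo's theorem \cite{Da} states that such a self-map of a closed, bounded, convex set has a fixed point $f$.

Either $f=\Phi(f)$, or $f=\lambda\Phi(f)$ with $0<\lambda<1$ and $\|f\|_\XX=\delta$. In the second case, $\lambda f$ solves \eqref{f} with the source $\lambda^2S$. Proposition \ref{ap} then gives $\lambda\delta\le C\lambda\epsilon^{1/2}$, which is false if $\epsilon_0$ is small. So $f=\Phi(f)$, and \eqref{bounds} follows from Proposition \ref{ap}. If $S$ does not depend on $t$, the same argument works in the subspace of functions independent of $t$.
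\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $f_L$ be the solutions just constructed, regarded as functions on $[-L/2,L/2]^2$. We mark the associated quantities with the index $L$.

\emph{Step 1: passage to the limit.}
The $f_L$ are bounded in $H^N_{\rm loc}$, and hence in $C^{2,1/2}_{\rm loc}$, with values in $L^2_\nu$. Along a sequence $L\to\infty$, there is $f$ such that $\langle f_L,h\rangle\to\langle f,h\rangle$ in $C^2_{\rm loc}$ for every $h\in L^2_{1/\nu}$. For $h\in C_c^\infty(\R^n)$, the quadratic form $f\mapsto\langle\Gamma(f,f),h\rangle$ has a kernel bounded by $C_h|v-v_*|\sqrt{\mu(v)\mu(v_*)}$. This kernel is square integrable, so the form is weakly sequentially continuous.

Thus $f$ solves \eqref{f} on $\R^2$, and it inherits the bounds of Proposition \ref{ap}. The quantities $W$, $b$ and $\sigma$ depend on finitely many velocity moments of $\bar f$ and their first derivatives, so they converge locally uniformly. Theorem \ref{T3} gives \eqref{limit}, with $|p_\infty-1|+|\theta_\infty-1|\le C\epsilon$. It remains to show that $m_\infty=0$.

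\emph{Step 2: the velocity at infinity.}
Suppose that $m_\infty>0$, so that $\int\sigma\dd x=0$ by Proposition \ref{eq}. Let $\zeta(x)=\chi(\log|x|/\log R)$, where $R$ is large and $\chi$ increases smoothly from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Then $\|\nabla\zeta\|^2_{H^N}\le C/\log R$. Since $\int\sigma_L\dd x=0$ as well,
\[
\int\zeta^2\sigma_L\dd x=-\int(1-\zeta^2)\sigma_L\dd x\ \longrightarrow\ -\int(1-\zeta^2)\sigma\dd x=\int\zeta^2\sigma\dd x .
\]
Proposition \ref{dir} therefore gives
\[
\limsup_{L\to\infty}\|d_L\|^2_{L^2(|x|>R^2)}\le\eta_R^2:=C\int_{|x|>R}|\sigma|\dd x+\frac C{\log R},
\]
and $\eta_R\to0$ as $R\to\infty$.

Apply Section \ref{s4} to $f_L$, with centre $0$ and with $J$ maximal such that $2^{J+4}\le L$. The mean of $\rho_Lu_L$ over the torus is zero, so that of $b_L$ is $O(L^{-2})$. By the Poincar\'e inequality and \eqref{Dk},
\[
m_{J,L}\le CL^{-2}+CL^{-1}\|d_L\|_{L^1}\le C\eta_R+o(1),\qquad \DD_{k,L}^2\le C2^{-k}R^2+C\eta_R^2+o(1)
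\]
as $L\to\infty$. For fixed $k$, we have $m_{k,L}\to m_k$. Lemma \ref{speed} now yields
\[
m_k\le C\eta_R+C\big(2^{-k}R^2+\eta_R^2\big)^{1/4}.
\]
Let $k\to\infty$ and then $R\to\infty$. By Lemma \ref{lims} we get $m_\infty=0$, a contradiction. Hence $u_\infty=0$.
\end{proof}

\end{document}
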